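\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\gon{\mathrm{gon}}
\def\ind{\mathrm{in}}
\def\eps{\varepsilon}
\newcommand{\divi}[1]{\mathrm{div}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\begin{document}
\title{Asymptotically sharp Brill--Noether existence on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker conjectured that every graph of genus $g$ has a divisor of rank $r$ and
degree at most $g+r-\lfloor g/(r+1)\rfloor$. We prove approximate forms of this
conjecture with the optimal leading constant. For graphs of pathwidth $p$, it
holds up to an additive error $O(rp)$ if $r=1$ or the degrees are bounded, and
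up to $O(rp+g/r^2)$ in general. In particular, planar graphs have gonality at
most $g/2+O(\sqrt g)$. For an arbitrary graph, the conjectured saving $g/(r+1)$
is attained up to a factor $1-\eps$ in all ranks up to order $g^{1/3}$, except
possibly in one interval of ranks whose ends differ by a logarithmic factor.
\end{abstract}

\section{Introduction}

The Brill--Noether existence theorem says that an algebraic curve of genus $g$
has a divisor of degree $d$ and rank at least $r$ whenever
$(r+1)(g-d+r)\le g$. Once Baker and Norine~\cite{BN} had defined the rank of a
divisor on a graph, it became natural to ask whether graphs share this property.
The question has turned out to be much harder for finite graphs than for metric
ones.
\begin{itemize}
\item Baker~\cite{Baker} deduced the existence theorem for metric graphs from the
one for curves, and conjectured it for finite graphs. Cools, Draisma, Payne and
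Robeva~\cite{CDPR} showed that the bound cannot be improved for chains of loops.
\item Hladk\'y, Kr\'al' and Norine~\cite{HKN} proved that a divisor has the same
rank on a graph and on the corresponding metric graph. The conjecture thus asks
that one of the special divisors on the metric graph be supported on vertices.
This is a real restriction: van Dobben de Bruyn, Smit and van der
Wegen~\cite{DSW} found graphs whose gonality exceeds that of their metric graph.
\item The conjecture is known for special families, such as complete
graphs~\cite{CP} and graphs of genus at most five~\cite{AR}.
Manjunath~\cite{Man1} derived an approximate version from a theory of real
divisors, and in~\cite{Man2} he studied an asymptotic version in degree $g-1$ by
means of a Cheeger inequality. See~\cite{Man2} for further references.
\end{itemize}

In this paper we construct special divisors directly on the finite graph, by a
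fixed point argument. The construction gives the conjectured bound up to an error
that depends only on the size of a separator (Theorem~\ref{thm-sep}). We deduce
asymptotically sharp bounds for graphs of small pathwidth, including all graphs
that exclude a fixed minor (Theorem~\ref{thm-pw}), and for every graph outside
one short interval of ranks (Theorem~\ref{thm-window}). We do not prove the
conjecture itself. We are not aware of an earlier bound with the optimal constant
even for the gonality of planar graphs.

\subsection{Overview and notation}

A \emph{graph} $G=(V,E)$ is a finite connected loopless multigraph. Its
\emph{genus} is $g=|E|-|V|+1$, and we assume $g\ge2$. For disjoint
$S,T\subseteq V$, we write $e(S,T)$ for the number of edges between $S$ and $T$.
We put $b(S)=e(S,V\setminus S)$, and let $N(S)$ be the set of vertices outside $S$
with a neighbour in $S$. Sums over edges respect multiplicities.

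A \emph{real divisor} is a function $D:V\to\RR$, and a \emph{divisor} is one with
integer values. We write $D(S)=\sum_{v\in S}D(v)$, $\deg(D)=D(V)$ and
$\deg^+(D)=\sum_v\max\{D(v),0\}$. For $f:V\to\RR$, let
$$\divi{f}(v)=\sum_{vu\in E}\bigl(f(v)-f(u)\bigr).$$
Two divisors are \emph{equivalent}, $D\sim D'$, if they differ by $\divi{f}$ for
an integer-valued $f$. The \emph{rank} $r(D)$ is the largest integer $k\ge-1$ such
that $D-D'$ is equivalent to a non-negative divisor for every divisor $D'\ge0$ of
degree $k$.

For $r\ge1$, let $\gon_r(G)$ be the least degree of a divisor of rank at least
$r$. The number $\gon_1(G)$ is the \emph{gonality} of $G$. The Riemann--Roch
theorem of~\cite{BN} gives $\gon_r(G)\le g+r$. Baker's
conjecture~\cite[Conjecture~3.9]{Baker} predicts how much can be saved on this
bound.

\begin{conjecture}\label{conj}
Every graph $G$ of genus $g$ satisfies
$\gon_r(G)\le g+r-\lfloor g/(r+1)\rfloor$ for every $r\ge1$.
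\end{conjecture}

Our first result bounds the error in terms of pathwidth.

\begin{theorem}\label{thm-pw}
Let $G$ be a graph of genus $g$, pathwidth $p$ and maximum degree $\Delta$, and
let $r\ge1$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\gon_1(G)\le \frac g2+4(p+1)$;
\item[(b)] $\displaystyle\gon_r(G)\le g-\frac{g}{r+1}+(4r+6\Delta+10)p$;
\item[(c)] $\displaystyle\gon_r(G)\le g-\frac{g}{r+1}+\frac{72g}{(r+1)^2}+148(r+1)p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-minor}
For graphs $G$ of genus $g$ that exclude a fixed minor,
$$\gon_1(G)\le\frac g2+O(\sqrt g)\qquad\text{and}\qquad
\gon_r(G)\le g-\frac g{r+1}+O\Bigl(r\sqrt g+\frac g{r^2}\Bigr).$$
If the degrees are bounded, the term $g/r^2$ can be omitted. For graphs of bounded
treewidth, $\sqrt g$ can be replaced by $\log g$.
\end{corollary}

Thus planar graphs attain the saving $(1-o(1))g/(r+1)$ as $g\to\infty$ if $r=1$,
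and also if $r\to\infty$ and $r=o(g^{1/4})$. Planar graphs of bounded degree
attain it for all $r=o(g^{1/4})$. The term $g/(r+1)$ cannot be improved, because
the chains of loops of~\cite{CDPR} are planar and have bounded degree and
pathwidth. No bound depends on the number of vertices, so the edges may be
subdivided arbitrarily.

Our second result makes no assumption on the graph.

\begin{theorem}\label{thm-window}
Let $G$ be a graph of genus $g$, let $0<\eps<1$, and let $R\ge1$ be an integer
with $(R+1)^3\le g/40$. If $G$ does not satisfy Conjecture~\ref{conj} in rank $R$,
then
$$\gon_r(G)\le g-(1-\eps)\frac g{r+1}
\qquad\text{whenever}\qquad
2\le r+1\le\frac{\eps^2(R+1)}{5000\log_2(R+1)}.$$
\end{theorem}

Suppose that $G$ fails the conjecture in some rank of this range, and let $R$ be
the largest such rank. Then $G$ satisfies the conjecture exactly in the ranks of
the range above $R$, and up to the factor $1-\eps$ in the ranks below a constant
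times $\eps^2R/\log(R+1)$. Only the interval in between can be exceptional.

Section~\ref{sec-witness} rewrites the rank formula of~\cite{BN} so that a maximum
principle applies to it. Section~\ref{sec-sep} contains the main construction.
Section~\ref{sec-exp} treats graphs without small separators, and
Section~\ref{sec-main} derives the results above.

\subsection{Reducing to bridgeless graphs}\label{sec-bridge}

The two ends of a bridge are equivalent as divisors. Contracting the bridge
therefore induces a bijection between the divisor classes of the two graphs, which
respects addition, degree and the existence of a non-negative representative. It
does not change $g$ or $\gon_r$, and it does not increase the pathwidth. We will
contract bridges when this is convenient.

Half of the canonical divisor will serve as a measure of genus. We put
$$\mu(v)=\tfrac12\deg(v)-1,\qquad\text{so that}\qquad \mu(V)=g-1 .$$
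If $G$ is bridgeless, then $\mu\ge0$.

\section{Witnesses and half-flows}\label{sec-witness}

A \emph{flow} is a real function $\theta$ on oriented edges that changes sign when
an edge is reversed. We write $\theta(uv)$ for its value on a given edge oriented
from $u$ to $v$, and we put $\partial\theta(v)=\sum_{uv\in E}\theta(uv)$. Thus
$\partial\theta(S)$ is the sum of $\theta$ over the oriented edges entering $S$. A
function $f$ defines the flow $df(uv)=f(v)-f(u)$, and $\partial df=\divi{f}$. A
\emph{half-flow} is a flow with all values in $[-\frac12,\frac12]$.

\subsection{A formula for the rank}

For a linear order $P$ on $V$, let $\nu_P(v)+1$ be the number of edges joining $v$
to earlier vertices. Baker and Norine~\cite{BN} proved that
\begin{equation}\label{eq-BN}
r(D)+1=\min\{\deg^+(D'-\nu_P)\;:\;D'\sim D,\ P\text{ a linear order on }V\};
\end{equation}
see also~\cite[Section~2]{HKN}. We encode $D'$ and $P$ in one function.

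Call $F:V\to\RR$ \emph{generic} if $F(u)-F(v)\notin\ZZ$ for $u\ne v$. Then
$\theta_F(uv)=\lfloor F(v)-F(u)\rfloor+\frac12$ is a flow, and
$\theta_F(uv)\ge\frac12$ whenever $F(v)>F(u)$. The \emph{excess} of $F$ with
respect to a divisor $D$ is $m=D-\mu+\partial\theta_F$. Explicitly,
\begin{equation}\label{eq-excess}
m(v)=D(v)+1+\sum_{vu\in E}\lfloor F(v)-F(u)\rfloor .
\end{equation}
If $h$ is integer-valued, then the excess of $F-h$ with respect to $D+\divi{h}$ is
again $m$.

\begin{lemma}\label{lm-witness}
For every divisor $D$ there is a generic function $F$ whose excess satisfies
$\deg^+(m)=r(D)+1$.
\end{lemma}

\begin{proof}
Let $D'=D+\divi{f}$ and $P$ attain the minimum in~\eqref{eq-BN}. Put
$F(v)=f(v)-i(v)/(|V|+1)$, where $i(v)$ is the position of $v$ in $P$. Then
$\lfloor F(v)-F(u)\rfloor$ equals $f(v)-f(u)-1$ if $u$ precedes $v$, and
$f(v)-f(u)$ otherwise. By~\eqref{eq-excess}, $m=D'-\nu_P$.
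\end{proof}

We call such a function $F$ a \emph{witness} for $D$.

\subsection{A maximum principle}

Suppose that $D$ agrees with $\mu$ outside a set $H$, up to a half-flow, and has
some chips in reserve on the boundary of $H$. The next lemma locates positive
excess in $H$, however few chips $D$ has in the interior of $H$.

\begin{lemma}\label{lm-max}
Let $D$ be a divisor, $H\subseteq V$ a non-empty set, and $\sigma$ a half-flow with
$D-\mu+\partial\sigma\ge0$ on $V\setminus H$. Let $F$ be a generic function whose
excess satisfies $\deg^+(m)\le r$, and let $v$ maximize $F$ on $H$. Then
\begin{align}
m(v)&\ge D(v)+1-\sum_{vu\in E,\;u\notin H}\Bigl(1+\frac r{e(u,H)}\Bigr),\label{eq-maxA}\\
m(v)&\ge D(v)+1-r-\sum_{vu\in E,\;u\notin H}\bigl(\sigma(vu)+\tfrac12\bigr).\label{eq-maxB}
\end{align}
\end{lemma}

\begin{proof}
The set $S=\{u:F(u)>F(v)\}$ is disjoint from $H$. Hence
\begin{equation}\label{eq-S}
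r\ge m(S)\ge\sum_{e\text{ entering }S}\bigl(\theta_F(e)-\sigma(e)\bigr).
\end{equation}
Every term of this sum is non-negative, since $\theta_F(e)\ge\frac12$. In the sum
in~\eqref{eq-excess}, an edge $vu$ with $u\notin S$ contributes a non-negative
amount. An edge $vu$ with $u\in S$ contributes
$$-1-\lfloor F(u)-F(v)\rfloor=-\bigl(\theta_F(vu)+\tfrac12\bigr).$$

If $u\in S$, then each of the $e(u,H)$ edges from $H$ to $u$ contributes at least
$\lfloor F(u)-F(v)\rfloor$ to~\eqref{eq-S}. So
$e(u,H)\lfloor F(u)-F(v)\rfloor\le r$, which gives~\eqref{eq-maxA}. Also,
by~\eqref{eq-S}, the sum of $\theta_F(vu)-\sigma(vu)$ over the edges from $v$ to
$S$ is at most $r$. Since $\sigma+\frac12\ge0$, this gives~\eqref{eq-maxB}.
\end{proof}

\subsection{Rounding functions}

For $\delta\in\RR$, let
$I(\delta)=[\lceil\delta\rceil-\frac12,\lfloor\delta\rfloor+\frac12]$. This is a
single point unless $\delta$ is an integer. We have $I(-\delta)=-I(\delta)$ and
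$I(\delta)\subseteq[\delta-\frac12,\delta+\frac12]$. For $h:V\to\RR$, let
$\Sigma(h)$ be the set of flows $\sigma$ such that $dh(e)+\sigma(e)\in I(dh(e))$ for
all $e$. It is a non-empty convex set of half-flows, and the correspondence
$h\mapsto\Sigma(h)$ has a closed graph.

We will use Kakutani's theorem~\cite{Kak}: a correspondence from a non-empty
compact convex subset of $\RR^n$ to itself has a fixed point, provided that it has
non-empty convex values and a closed graph.

\begin{lemma}\label{lm-round}
\leavevmode
\begin{enumerate}
\item[(a)] If $\sigma\in\Sigma(h)$, then $dh+\sigma-d\lfloor h\rfloor$ is a half-flow.
\item[(b)] Every real divisor $\chi$ of degree zero equals $\divi{f}+\partial\sigma$
for an integer-valued function $f$ and a half-flow $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $dh(e)=\delta$, then $d\lfloor h\rfloor(e)$ is $\lfloor\delta\rfloor$ or
$\lceil\delta\rceil$. Both numbers are within $\frac12$ of every point of
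$I(\delta)$, which proves~(a).

For a half-flow $\sigma$, let $h_\sigma$ be the solution of
$\divi{h}=\chi-\partial\sigma$ that vanishes at a fixed vertex. It is an affine
function of $\sigma$. By Kakutani's theorem, some $\sigma$ lies in
$\Sigma(h_\sigma)$. Now~(b) follows from~(a) with $f=\lfloor h_\sigma\rfloor$.
\end{proof}

\section{Special divisors from separators}\label{sec-sep}

Our model is a familiar divisor on a chain of loops. Cut the chain into $r+1$
pieces of equal genus, and put a pile of chips at each cut point. The piles can be
moved so that any one piece is left empty while every other loop receives a chip.

In a general graph the pieces meet in many edges. The number of chips needed at one
of these edges then depends on all the other piles. We choose the piles
simultaneously, as a fixed point.

\begin{theorem}\label{thm-sep}
Let $r\ge1$, let $H_0,\ldots,H_r$ be pairwise disjoint non-empty sets of vertices
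of $G$, and let
$$k=\min_{0\le j\le r}\Bigl(\mu(H_j)-\tfrac52\,b(H_j)-r\,|N(H_j)|\Bigr).$$
Then
$$\gon_r(G)\le g-1-k+\sum_{j=0}^r|N(H_j)| .$$
\end{theorem}

\begin{proof}
Put $d=g-1-k$ and $W=V\setminus(H_0\cup\dots\cup H_r)$. Note that $b(H_j)\ge1$ for
every $j$, since $G$ is connected.

We first fix a way of dealing chips onto the boundary of $H_j$. Let
$u\in N(H_j)$ and $b=b_{j,u}=e(u,H_j)$. Let $v_1,\ldots,v_b\in H_j$ be the ends of
the edges from $u$ to $H_j$, listed with repetitions, and put
$A_{j,u}=\sum_i(v_i)$. For a real number $x=qb+s$ with $q\in\ZZ$ and $0\le s<b$,
define
$$P_{j,u}(x)=\sum_{i=1}^b\pi_i(x)\,(v_i),\qquad
\pi_i(x)=q+\min\{1,\max\{0,s-i+1\}\}.$$
The functions $\pi_i$ are continuous and non-decreasing, and they map integers to
integers. They satisfy $\sum_i\pi_i(x)=x$ and $|\pi_i(x)-x/b|\le1$.

Let $\mathcal C$ be the compact convex set of tuples
$(\sigma_0,\ldots,\sigma_r,\tau)$ of the following kind. Each $\sigma_j$ is a
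half-flow, and $\tau$ is a real divisor that vanishes on $W$, with $\tau(H_j)=0$
for all $j$ and $|\tau(v)|\le\deg(v)$ for all $v$.

Given a point of $\mathcal C$, define real divisors $R_0,\ldots,R_r$ by
$$R_j=\begin{cases}
\mu-\partial\sigma_j-\tau&\text{on }V\setminus H_j,\\[1mm]
\displaystyle\sum_{u\in N(H_j)}\Bigl(2+\frac r{b_{j,u}}+\kappa_j\Bigr)A_{j,u}&\text{on }H_j,
\end{cases}$$
where the number $\kappa_j$ is chosen so that $\deg(R_j)=d$. Since
$\tau(V\setminus H_j)=0$ and $|\partial\sigma_j(V\setminus H_j)|\le b(H_j)/2$, we
have
$$d\le g-1-\mu(H_j)+\tfrac52\,b(H_j)+r|N(H_j)|+\kappa_j\,b(H_j).$$
The definition of $k$ now shows that $\kappa_j\ge0$.

As the $R_j$ have equal degrees, there are unique real functions $\varphi_j$ that
vanish at a fixed vertex and satisfy $\divi{\varphi_j}=R_j-R_0$. Let $\Psi$ be the
function that equals $\varphi_j$ on $H_j$ for every $j$ and satisfies
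$R_0+\divi{\Psi}=0$ on $W$. It exists and is unique, because every proper
principal submatrix of the Laplacian of a connected graph is invertible. Put
$$X=R_0+\divi{\Psi}\qquad\text{and}\qquad h_j=\varphi_j-\Psi .$$
Then $\deg(X)=d$, the function $h_j$ vanishes on $H_j$, and
\begin{equation}\label{eq-XR}
X+\divi{h_j}=R_j .
\end{equation}
On $H_j$ we have $\divi{h_j}=-\sum_uh_j(u)A_{j,u}$, and $X$ vanishes on $W$.
Therefore
$$X=\sum_{j}\sum_{u\in N(H_j)}p_{j,u}A_{j,u},\qquad\text{where}\quad
p_{j,u}=h_j(u)+2+\frac r{b_{j,u}}+\kappa_j .$$
The functions $h_j$ and the numbers $p_{j,u}$ depend affinely on the point of
$\mathcal C$. The real divisor
$$\tau'=\sum_{j}\sum_{u\in N(H_j)}\bigl(P_{j,u}(b_{j,u}p_{j,u})-p_{j,u}A_{j,u}\bigr)$$
depends continuously on it, and satisfies the conditions imposed on $\tau$. Apply
Kakutani's theorem to the correspondence
$$(\sigma_0,\ldots,\sigma_r,\tau)\;\longmapsto\;
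\Sigma(h_0)\times\dots\times\Sigma(h_r)\times\{\tau'\}.$$
We obtain a point of $\mathcal C$ with $\tau=\tau'$ and $\sigma_j\in\Sigma(h_j)$
for all $j$. We keep this point for the rest of the proof.

We now round up. The divisor
$$D=\sum_{j}\sum_{u\in N(H_j)}P_{j,u}\bigl(\lceil b_{j,u}p_{j,u}\rceil\bigr)$$
satisfies $D\ge X+\tau$ and $\deg(D)\le d+\sum_j|N(H_j)|$. It remains to show that
$r(D)\ge r$.

Fix $j$, and put $D_j=D+\divi{\lfloor h_j\rfloor}$. By Lemma~\ref{lm-round}(a),
$\tilde\sigma_j=dh_j+\sigma_j-d\lfloor h_j\rfloor$ is a half-flow. On
$V\setminus H_j$, equation~\eqref{eq-XR} gives
$$D_j-\mu+\partial\tilde\sigma_j
=D+\divi{h_j}-\mu+\partial\sigma_j
\ge R_j+\tau-\mu+\partial\sigma_j=0 .$$
For $v\in H_j$, the bounds $\pi_i(x)\ge x/b-1$ and $\kappa_j\ge0$ give
\begin{equation}\label{eq-reserve}
D_j(v)\ge\sum_{vu\in E,\;u\notin H_j}\bigl(p_{j,u}-1-\lfloor h_j(u)\rfloor\bigr)
\ge\sum_{vu\in E,\;u\notin H_j}\Bigl(1+\frac r{b_{j,u}}\Bigr).
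\end{equation}

Suppose that $r(D)<r$, and let $F$ be a witness for $D$ with excess $m$. Then
$\deg^+(m)\le r$. The function $F-\lfloor h_j\rfloor$ has the same excess with
respect to $D_j$. By~\eqref{eq-maxA} and~\eqref{eq-reserve}, some vertex
$v\in H_j$ has $m(v)\ge1$. This holds for each of the $r+1$ disjoint sets $H_j$, so
$\deg^+(m)\ge r+1$, a contradiction.
\end{proof}

In rank one there are only two pieces, and we can let them share vertices. The
error then involves the number of shared vertices, but not their degrees.

\begin{proposition}\label{prop-two}
Let $G$ be the union of edge-disjoint subgraphs $G_0$ and $G_1$ with vertex sets
$V_0$ and $V_1$. Suppose that $W=V_0\cap V_1$ is non-empty, and put
$\gamma_i=|E(G_i)|-|V_i\setminus W|$. Then
$$\gon_1(G)\le\max\{\gamma_0,\gamma_1\}+3|W| .$$
\end{proposition}

\begin{proof}
We may assume that $\kappa=(\gamma_1-\gamma_0)/|W|$ is non-negative. Write
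$\deg_i$ for the degree in $G_i$. For a flow $\theta$, let $\theta_i$ be the flow
that agrees with $\theta$ on $G_i$ and vanishes elsewhere.

Define $\chi$ to be $\mu$ on $V_1\setminus W$, $-\mu$ on $V_0\setminus W$, and
$\frac12(\deg_1-\deg_0)-\kappa$ on $W$. Then $\deg(\chi)=0$. By
Lemma~\ref{lm-round}(b), $\chi=\partial\theta$ for a flow $\theta=df+\sigma$, where
$f$ is integer-valued and $\sigma$ is a half-flow. For $v\in W$, put
$$z(v)=\tfrac12\deg_1(v)-\partial\theta_1(v)
=\tfrac12\deg_0(v)+\partial\theta_0(v)+\kappa .$$
Since $-\partial\theta_1(W)=\mu(V_1\setminus W)$, we have $z(W)=\gamma_1$. Let
$Z=\sum_{v\in W}(\lceil z(v)\rceil+2)(v)$, and consider the divisors
$$D_0=Z+\partial (df)_1\qquad\text{and}\qquad D_1=Z-\partial (df)_0=D_0-\divi{f}.$$
They are equivalent and have degree at most $\gamma_1+3|W|$.

Suppose that $r(D_0)<1$, and let $m$ be the excess of a witness, so that
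$\deg^+(m)\le1$. Outside $V_0$ we have $D_0-\mu+\partial\sigma_1=0$. Apply
Lemma~\ref{lm-max} to $D_0$, $V_0$ and $\sigma_1$, and let $v$ be the vertex given
there. If $v\notin W$, then $D_0(v)=0$ and no edge at $v$ leaves $V_0$, so
$m(v)\ge1$ by~\eqref{eq-maxA}. If $v\in W$, then~\eqref{eq-maxB} gives
$$m(v)\ge D_0(v)-\sum_{vu\in E(G_1)}\bigl(\sigma(vu)+\tfrac12\bigr)=Z(v)-z(v)\ge2,$$
which is impossible. Hence $m$ is positive at a vertex of $V_0\setminus W$.

The same argument applies to $D_1$, $V_1$ and $-\sigma_0$, with $z(v)-\kappa$ in
place of $z(v)$. It shows that $m$ is also positive at a vertex of
$V_1\setminus W$, contradicting $\deg^+(m)\le1$.
\end{proof}

\section{Special divisors from expansion}\label{sec-exp}

If $G$ has no small separators, we obtain divisors of large rank by removing chips
from the divisor of a well-balanced orientation. For the general relation between
ranks and orientations, see Backman~\cite{Back}.

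Given an orientation of $G$, let $\ind(S)$ be the number of edges directed into
$S$. An \emph{upper set} of a function $F$ is a set of the form $\{v:F(v)>t\}$.

\begin{lemma}\label{lm-orient}
Fix an orientation of $G$ and a divisor $y\ge0$. Suppose that every generic
function has an upper set $S$ with $\ind(S)-y(S)\ge r+1$. Then
$\gon_r(G)\le g-1-\deg(y)$.
\end{lemma}

\begin{proof}
Let $D(v)=\ind(\{v\})-1-y(v)$, so that $\deg(D)=g-1-\deg(y)$. We have
$D=\mu-y+\partial\sigma$, where $\sigma$ equals $\frac12$ along the orientation.
Let $F$ be a witness for $D$, and let $S$ be an upper set of $F$ as in the
statement. As $\theta_F\ge\frac12$ on the oriented edges entering $S$,
$$r(D)+1\ge m(S)\ge\partial\sigma(S)+\tfrac12b(S)-y(S)=\ind(S)-y(S)\ge r+1 .\qedhere$$
\end{proof}

By Seymour's theorem~\cite{Sey}, a bridgeless graph has an orientation that carries
a circulation with values in $\{1,\ldots,5\}$. In this orientation
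\begin{equation}\label{eq-six}
\ind(S)\ge b(S)/6\qquad\text{for every set $S$ of vertices.}
\end{equation}
We first deal with vertices of large degree.

\begin{lemma}\label{lm-hubs}
Let $G$ be bridgeless, and let $T$ be the sum of the degrees of the vertices of
degree at least $24(r+1)$. If $T>0$, then $\gon_r(G)\le g-1-T/24$.
\end{lemma}

\begin{proof}
Orient $G$ as in~\eqref{eq-six}. Put $y(v)=\lfloor\deg(v)/12\rfloor$ on the vertices
in question and $y(v)=0$ elsewhere. Then $\deg(y)\ge T/24$.

Given a generic $F$, let $v$ maximize $F$ on the support of $y$. Put
$S_0=\{u:F(u)>F(v)\}$ and $S_1=S_0\cup\{v\}$. Since $b(S_0)+b(S_1)\ge\deg(v)$,
$$\sum_{i=0}^1\bigl(\ind(S_i)-y(S_i)\bigr)\ge\frac{\deg(v)}6-y(v)\ge2(r+1).$$
Hence Lemma~\ref{lm-orient} applies.
\end{proof}

A set $P\subseteq V$ is \emph{$\alpha$-expanding} if
$e(S,P\setminus S)\ge\alpha\min\{\mu(S),\mu(P\setminus S)\}$ for every
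$S\subseteq P$. The next lemma shows that the savings from disjoint expanding sets
add up.

\begin{lemma}\label{lm-exp}
Let $G$ be bridgeless and $\alpha>0$. Let $P_1,\ldots,P_s$, $s\ge1$, be disjoint
$\alpha$-expanding sets whose vertices have degree at most $\Lambda$. Suppose that
$$\mu(P_i)\ge\max\{3\Lambda(1+1/\alpha),\;72(r+1)/\alpha\}$$
for every $i$. Then $\gon_r(G)\le g-1-\frac\alpha{72}\sum_i\mu(P_i)$.
\end{lemma}

\begin{proof}
Consider one set $P=P_i$, and put $M=\mu(P)$. By expansion, only one component of
$G[P]$ has positive measure, so we may assume that $G[P]$ is connected.

The bridges of $G[P]$ form a tree on its $2$-edge-connected components. Let $C$ be
a centroid of this tree, so that every component of $G[P\setminus C]$ has measure
at most $M/2$. Such a component is attached to $C$ by a single edge, and so has
measure at most $1/\alpha$. Move its measure to the vertex of attachment. This
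gives a measure $\mu'$ on $C$ with $\mu'(C)=M$ and
$\mu'(v)\le\Lambda(1+1/\alpha)\le M/3$ for every $v$. Moreover,
$e(S,C\setminus S)\ge\alpha\min\{\mu'(S),M-\mu'(S)\}$ for every $S\subseteq C$.

Orient the bridgeless graph $G[C]$ as in~\eqref{eq-six}, and let $\ind_C(S)$ be the
number of its edges directed into $S\subseteq C$. Then
\begin{equation}\label{eq-mid}
\ind_C(S)\ge\alpha M/18\qquad\text{whenever}\quad M/3\le\mu'(S)\le2M/3 .
\end{equation}

We claim that there is a divisor $y\ge0$ on $C$ of degree $\lceil\alpha M/72\rceil$
such that
\begin{equation}\label{eq-feas}
y(S)\le\ind_C(S)\qquad\text{whenever}\quad\mu'(S)\le2M/3 .
\end{equation}
Start with $y=0$ and add chips one at a time, preserving~\eqref{eq-feas}. Suppose
that no chip can be added although $\deg(y)<\alpha M/72$. Then every vertex of $C$
lies in a \emph{tight} set, that is, a set $S$ with $\mu'(S)\le2M/3$ and
$y(S)=\ind_C(S)$. By~\eqref{eq-mid}, a tight set has $\mu'(S)<M/3$.
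So~\eqref{eq-feas} applies to the union and to the intersection of two tight sets.
Since $\ind_C$ is submodular, the union is tight. It follows that $C$ is tight,
contrary to $\mu'(C)=M$. This proves the claim. As $\alpha M/72\ge1$, we have
$\deg(y)\le\alpha M/36$.

Do this for every $i$, obtaining sets $C_i$, measures $\mu'_i$ and divisors $y_i$.
Orient the remaining edges of $G$ arbitrarily, and put $y=\sum_iy_i$. Given a
generic $F$, let $S$ be its smallest upper set such that
$\mu'_l(S\cap C_l)\ge\mu(P_l)/3$ for some $l$. Upper sets grow by one vertex at a
time, so $\mu'_i(S\cap C_i)\le2\mu(P_i)/3$ for every $i$. Using~\eqref{eq-mid} for
$i=l$ and~\eqref{eq-feas} for $i\ne l$, we get
$$\ind(S)-y(S)\ge\sum_i\bigl(\ind_{C_i}(S\cap C_i)-y_i(S\cap C_i)\bigr)
\ge\frac{\alpha\,\mu(P_l)}{36}\ge r+1 .$$
Hence Lemma~\ref{lm-orient} applies.
\end{proof}

\section{Proofs of the main results}\label{sec-main}

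Throughout this section we write $a=r+1$. The sets $H_j$ of Theorem~\ref{thm-sep}
will come from the following observation.

\begin{lemma}\label{lm-split}
Let $M>0$. A finite sequence of real numbers, each at most $M$, with sum $\Omega>0$
can be split into $a$ consecutive blocks, possibly empty, each with sum at least
$\Omega/a-M$.
\end{lemma}

\begin{proof}
For $j=1,\ldots,a-1$, end the $j$-th block at the first position where the partial
sum is at least $j\Omega/a$. There the partial sum is at most $j\Omega/a+M$.
\end{proof}

A graph of pathwidth $p$ has an ordering of its vertices in which every initial
segment contains at most $p$ vertices with a neighbour outside the
segment~\cite{Kin}.

\begin{lemma}\label{lm-pw}
Let $G$ have pathwidth at most $p$, let $\Lambda\ge2$, and let $T$ be the sum of the
degrees of the vertices of degree at least $\Lambda$. Then
$$\gon_r(G)\le g-\frac{g-3T}a+6p\Lambda+4ap .$$
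\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices of degree at least $\Lambda$, and let $e_Y(v)$ be the
number of edges joining $v$ to a vertex of $Y$. Put
$\omega(v)=\mu(v)-\frac52e_Y(v)$ for $v\notin Y$, and $\omega(v)=-\frac52e_Y(v)$ for
$v\in Y$. Then $\omega\le\Lambda/2$ and $\Omega=\omega(V)\ge g-1-3T$. If
$\Omega/a\le6p\Lambda$, the statement follows from $\gon_r(G)\le g+r$. So assume
that $\Omega/a>6p\Lambda$.

Order the vertices as above. By Lemma~\ref{lm-split}, split the ordering into
intervals $J_0,\ldots,J_r$ with $\omega(J_j)\ge\Omega/a-\Lambda/2$. Let $H_j$
consist of the vertices of $J_j$ that have no neighbour in a later interval. Then
$|J_j\setminus H_j|\le p$. The set $N(H_j)$ contains at most $p$ vertices of $J_j$,
at most $p$ earlier vertices, and no later ones. Hence $|N(H_j)|\le2p$ and
$b(H_j)\le\sum_{v\in H_j}e_Y(v)+2p\Lambda$. It follows that
$$\mu(H_j)-\tfrac52b(H_j)\ge\omega(H_j)-5p\Lambda\ge\Omega/a-6p\Lambda>0 .$$
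In particular, $H_j$ is non-empty. Theorem~\ref{thm-sep} now gives
$$\gon_r(G)\le g-1-\Omega/a+6p\Lambda+2rp+2ap,$$
which implies the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pw}]
For~(a) we may assume that $g\ge3$. Take a path decomposition of width $p$, assign
each edge to a bag that contains both its ends, and order the edges by their bags.
Let $G_0$ be formed by an initial segment of this order, and $G_1$ by the remaining
edges. In the notation of Proposition~\ref{prop-two}, $|W|\le p+1$ and
$\gamma_0+\gamma_1=g-1+|W|$.

As the segment grows, $\gamma_0$ goes from $0$ to $g-1$ and increases by at most one
at each step. Choose the segment so that $\gamma_0=\lfloor g/2\rfloor$. Then both
subgraphs have edges, so $W\ne\emptyset$, and $\gamma_1\le g/2+|W|$. Now~(a) follows
from Proposition~\ref{prop-two}.

Part~(b) is Lemma~\ref{lm-pw} with $\Lambda=\Delta+1$ and $T=0$.

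For~(c), contract the bridges and take $\Lambda=24a$. If $T\ge24g/a$, then
Lemma~\ref{lm-hubs} gives $\gon_r(G)\le g-1-g/a$. Otherwise $3T/a<72g/a^2$, and we
apply Lemma~\ref{lm-pw}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-minor}]
By Section~\ref{sec-bridge}, we may delete vertices of degree one until none are
left. Then $G$ is a subdivision of a multigraph, possibly with loops, on
$n\le2g-2$ vertices. The underlying simple graph of this multigraph is a minor of
$G$. If $G$ excludes a fixed minor, that simple graph has pathwidth $O(\sqrt n)$, by
the separator theorem of~\cite{AST} and the standard recursion in~\cite{Bod}. If
$G$ has bounded treewidth, it has pathwidth $O(\log n)$~\cite{Bod}. Adding loops and
parallel edges and subdividing edges increases the pathwidth by at most two in
total. Now apply Theorem~\ref{thm-pw}.
\end{proof}

The last proof uses the usual decomposition of a graph into expanding sets by
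repeated sparse cuts, as in~\cite{KVV}.

\begin{proof}[Proof of Theorem~\ref{thm-window}]
We may assume that $G$ is bridgeless. Put
$$A=R+1,\qquad M=g/A,\qquad\Lambda=24A,\qquad\alpha=288/(\eps A).$$
Since $G$ fails the conjecture in rank $R$, we have $\gon_R(G)>g-1-g/A$. Let $Y$ be
the set of vertices of degree at least $\Lambda$. By Lemma~\ref{lm-hubs}, their
degrees sum to less than $24g/A$. In particular, $\mu(Y)\le12g/A$.

Start with the single part $V\setminus Y$. As long as some part $P$ has $\mu(P)>M$
and is not $\alpha$-expanding, split it along a cut that violates expansion. Charge
the edges of this cut to the side of smaller measure, at most $\alpha\mu(v)$ to each
vertex $v$. Whenever a vertex is charged, its part has measure more than $M$, and
this measure is at least halved. So each vertex is charged at most
$1+\log_2A\le2\log_2A$ times, and at most $2\alpha g\log_2A$ edges are cut.

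Call a final part \emph{large} if its measure exceeds $M$, and \emph{small}
otherwise. The large parts are $\alpha$-expanding. They satisfy the hypotheses of
Lemma~\ref{lm-exp} in rank $R$, because $40A^3\le g$ implies
$$M\ge40A^2\ge72A+\eps A^2/4=3\Lambda(1+1/\alpha)
\quad\text{and}\quad M\ge\eps A^2/4=72A/\alpha .$$
If their total measure were at least $\eps g/4$, that lemma would give
$\gon_R(G)\le g-1-g/A$. Hence the small parts $Q_1,\ldots,Q_s$ satisfy
$$\sum_i\mu(Q_i)\ge\Bigl(1-\frac\eps4\Bigr)g-1-\frac{12g}A$$
and
$$\sum_ib(Q_i)\le4\alpha g\log_2A+\frac{24g}A\le B,
\qquad\text{where}\quad B=\frac{1200\,g\log_2A}{\eps A}.$$

Now let $2\le a\le\eps^2A/(5000\log_2A)$. Then $3B+7g/A\le\frac34\eps g/a$. Give
$Q_i$ the weight $\mu(Q_i)-2a\,b(Q_i)$, which is at most $M$, and let $\Omega$ be
the total weight. We have
\begin{equation}\label{eq-final}
\frac\Omega a-M\ge\Bigl(1-\frac\eps4\Bigr)\frac ga-\frac1a-\frac{7g}A-2B
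\ge(1-\eps)\frac ga+B-\frac1a>0 .
\end{equation}
By Lemma~\ref{lm-split}, we can group the small parts into non-empty sets
$H_0,\ldots,H_r$, each of weight at least $\Omega/a-M$. Since
$|N(H_j)|\le b(H_j)\le\sum_{Q_i\subseteq H_j}b(Q_i)$ and $\frac52+r\le2a$, the number
$k$ of Theorem~\ref{thm-sep} is at least $\Omega/a-M$, and $\sum_j|N(H_j)|\le B$.
That theorem and~\eqref{eq-final} give
$$\gon_r(G)\le g-1-\Bigl(\frac\Omega a-M\Bigr)+B\le g-(1-\eps)\frac ga .\qedhere$$
\end{proof}

The exceptional interval in Theorem~\ref{thm-window} arises when the cheapest way to
divide $G$ into $r+1$ parts of equal measure cuts roughly $g/r$ edges. The error in
Theorem~\ref{thm-sep} is then comparable to its main term, while expansion provides
only part of the required saving. We do not know how to remove this interval. It may
contain the rank $r=1$, so it remains open whether every graph has gonality at most
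$(\frac12+o(1))g$.

\end{document}
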